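\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rad}{\mathrm{Rad}}

\begin{document}
\title[$2$-representations of projective bimodules]
{Simple transitive $2$-representations of projective bimodules via modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only linear algebra, that all simple transitive
$2$-representations of the $2$-category of projective bimodules over a finite
dimensional algebra are cell $2$-representations. This was proved by Mazorchuk
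and Zhang for directed algebras with a non-zero projective-injective module, and
by Mazorchuk, Miemietz and Zhang in general. We also shorten the proof of the
classification of algebras with finitely many indecomposable bimodules.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The $2$-category $\cC_A$ of projective bimodules over a finite dimensional
algebra $A$ has been a basic example of a finitary $2$-category since
\cite{MM1}. Its simple transitive $2$-representations were shown to be cell
$2$-representations for self-injective $A$ in \cite{MM5,MM6}, and for several
other algebras in \cite{MZ1,MMZ1,Zi}. Mazorchuk and Zhang
\cite[Theorem~19]{MZ2} proved this for all directed algebras with a non-zero
projective-injective module. Soon afterwards, Mazorchuk, Miemietz and Zhang
\cite[Theorem~12]{MMZ2} removed both assumptions. The present note answers the
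following question:

{\em Can this classification be read off directly from the definitions?}

The proof in \cite{MZ2} uses the projective-injective module to produce adjoint
pairs. From these it deduces, by results of \cite{MZ1}, that projective
bimodules act as projective functors. It then determines the summands of these
functors using directedness, and compares Cartan matrices. The proof in
\cite{MMZ2} enlarges $\cC_A$ by adding right adjoints, classifies simple
transitive $2$-representations of the larger $2$-category with the help of
several earlier structure theorems, and transfers the result to $\cC_A$ through
a homotopy category of so-called pyramids.

Our proof, given in Section~\ref{s2}, treats all $A$ at once and needs no
adjunctions, abelianizations, complexes or multiplicity counts. Let $\bM$ be
simple transitive and not annihilated by $A\otimes_{\Bbbk}A$. We take an
indecomposable morphism $\Phi$ from the defining $2$-representation to $\bM$. The
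key observation, Lemma~\ref{lem3}, is that all morphisms between objects in the
image of $\Phi$ are generated by $A$-module homomorphisms and modifications of
$\Phi$. Therefore nilpotent modifications generate a nilpotent invariant ideal,
which must vanish. This makes $\Phi$ full, and it follows at once that $\Phi$ is
an equivalence.

Lemma~\ref{lem3} is modeled on the classical fact that an algebra with a unital
matrix subalgebra is generated by this subalgebra and its centralizer. Its
closest relatives known to us are the description of isotypic
$2$-representations as inflations, obtained in \cite{MM6} for self-injective
$A$, and the Morita equivalence between the tensor category of all
$A$-$A$-bimodules and that of vector spaces, see for example \cite{DS}. We use
neither result. Our argument for faithfulness is the usual trick of tensoring a
non-zero map with $A\otimes_{\Bbbk}A$, cf.\ \cite[Subsection~3.2]{MMZ1}.

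The note is organized as follows: Section~\ref{s2} contains the main result,
Theorem~\ref{thm1}, and its proof. Section~\ref{s3}, which is independent of it,
gives a shorter proof of the other classification theorem of \cite{MZ2}, that of
algebras with finitely many indecomposable bimodules. We do not revisit the
results of \cite{MZ2} on cells, adjunctions and generators.

\section{Simple transitive $2$-representations of $\cC_A$}\label{s2}

\subsection{The $2$-category $\cC_A$ and its $2$-representations}\label{s2.1}

We work over an algebraically closed field $\Bbbk$ and write $\otimes$ for
$\otimes_{\Bbbk}$. Algebras and modules are finite dimensional and functors are
$\Bbbk$-linear. Let $A$ be a basic connected algebra. The $2$-category $\cC_A$
has one object $\ti$, identified with (a small model of) $A$-mod. Its
$1$-morphisms are the endofunctors isomorphic to tensoring with a bimodule in
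$\mathrm{add}(A\oplus(A\otimes A))$, and its $2$-morphisms are all natural
transformations.

A {\em finitary $2$-representation} $\bM$ is a $\Bbbk$-linear functorial action
of $\cC_A$ on a category $\bM(\ti)$ equivalent to $B$-proj, for some algebra
$B$. We abbreviate $\bM(\rG)(X)$ to $\rG X$. A non-zero $\bM$ is {\em simple
transitive} if $\bM(\ti)$ has no non-zero proper invariant ideals, and no
non-zero proper invariant full subcategories closed under isomorphisms, direct
sums and direct summands. Up to equivalence, the {\em cell $2$-representations}
of $\cC_A$ are the following, see \cite[Subsection~6.5]{MM2} and
\cite[Subsection~5.1]{MZ2}:
\begin{itemize}
\item the defining action $\bD$ on $A$-proj;
\item the quotient $\mathbf{C}_{\mathbbm{1}}$ of the left regular action on
$\cC_A(\ti,\ti)$ by its unique maximal invariant ideal.
\end{itemize}

A {\em morphism} $\Phi:\bD\to\bM$ is a functor $A\text{-proj}\to\bM(\ti)$
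together with isomorphisms $\eta_{\rG,P}:\rG\Phi(P)\to\Phi(\rG P)$, natural in
$\rG$ and $P$, such that $\eta_{\mathbbm{1},P}=\id$ and
$\eta_{\rG\rH,P}=\eta_{\rG,\rH P}\circ\rG(\eta_{\rH,P})$. A morphism of
$2$-representations is an {\em equivalence} if its underlying functor is one,
see \cite[Section~2]{MM3}.

\subsection{The main result}\label{s2.2}

\begin{theorem}\label{thm1}
Let $A$ be any basic connected finite dimensional algebra. Then each simple
transitive $2$-representation $\bM$ of $\cC_A$ is equivalent to a cell
$2$-representation. It is equivalent to $\mathbf{C}_{\mathbbm{1}}$ if
$A\otimes A$ acts as zero, and to $\bD$ otherwise.
\end{theorem}

\subsection{Notational preparation}\label{s2.3}

For $U\in A$-proj, let $\rF_U$ be the functor $V\mapsto U\otimes V$, with $A$
acting on the first factor. It is given by tensoring with the projective
bimodule $U\otimes A$, so $U\mapsto\rF_U$ is a functor from $A$-proj to
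$\cC_A(\ti,\ti)$. For $v\in V$ and a linear form $\lambda$ on $V$, we have
$A$-module homomorphisms
\begin{displaymath}
\iota_v:U\to U\otimes V,\quad u\mapsto u\otimes v,
\qquad\qquad
\pi_\lambda:U\otimes V\to U,\quad u\otimes w\mapsto\lambda(w)u,
\end{displaymath}
both natural in $U$. For a basis of $V$ and its dual basis, they exhibit
$U\otimes V$ as a direct sum of copies of $U$. Every $1$-morphism $\rG$ is
linear and preserves this direct sum. Hence there is a unique isomorphism
$c=c_{\rG,U}:\rG\rF_U\to\rF_{\rG U}$ such that, for all $V$, $v$ and $\lambda$,
\begin{equation}\label{eq1}
c_V\circ\rG(\iota_v)=\iota_v\qquad\text{and}\qquad
\pi_\lambda\circ c_V=\rG(\pi_\lambda).
\end{equation}
It is natural in $\rG$ and $U$ and satisfies $c_{\mathbbm{1},U}=\id$ and
$c_{\rG\rH,U}=c_{\rG,\rH U}\circ\rG(c_{\rH,U})$. Each of these identities
follows from \eqref{eq1} by precomposing with the inclusions of the summands.

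Now let $\Phi:\bD\to\bM$ be a morphism. For any morphism
$f:\Phi(P)\to\Phi(Q)$ in $\bM(\ti)$, set
\begin{displaymath}
\rG\ast f:=\eta_{\rG,Q}\circ\rG(f)\circ\eta_{\rG,P}^{-1}:
\Phi(\rG P)\to\Phi(\rG Q).
\end{displaymath}
The operation $\rG\ast{}_-$ respects composition, and the axioms for $\eta$ give
\begin{gather}
\mathbbm{1}\ast f=f,\qquad \rG\ast(\rH\ast f)=(\rG\rH)\ast f,\qquad
\rG\ast\Phi(g)=\Phi(\rG g),\label{eq2}\\
\Phi(\alpha_Q)\circ(\rG\ast f)=(\rH\ast f)\circ\Phi(\alpha_P),
\quad\text{for every $2$-morphism }\alpha:\rG\to\rH.\label{eq3}
\end{gather}
A {\em modification} of $\Phi$ is a natural transformation $z:\Phi\to\Phi$ such
that $\rG\ast z_P=z_{\rG P}$, for all $\rG$ and $P$. Modifications form an
algebra $Z(\Phi)$. By naturality, $z$ is determined by $z_A$, so $Z(\Phi)$ is
finite dimensional.

\subsection{Two lemmata}\label{s2.4}

In this subsection, $\bM$ is any finitary $2$-representation.

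\begin{lemma}\label{lem2}
If $\bM(\rF_A)\neq0$, then there is a non-zero morphism $\Phi:\bD\to\bM$ for
which $Z(\Phi)$ is local.
\end{lemma}

\begin{proof}
Pick $X$ with $\rF_AX\neq0$. The functor $U\mapsto\rF_UX$, with the isomorphisms
$\bM(c_{\rG,U})_X$, is a non-zero morphism $\bD\to\bM$. Among all non-zero
morphisms, choose $\Phi$ with $\dim\mathrm{End}(\Phi(A))$ minimal. Suppose that
$e\in Z(\Phi)$ is an idempotent other than $0$ and $1$. As
$\rG\ast e_P=e_{\rG P}$, the isomorphisms $\eta$ restrict to the images of the
$e_P$. These images thus form a morphism $\bD\to\bM$ whose value at $A$ is a
non-zero proper summand of $\Phi(A)$, contradicting minimality. So $Z(\Phi)$ has
no such idempotents and is local.
\end{proof}

\begin{lemma}\label{lem3}
Let $\Phi:\bD\to\bM$ be a morphism. Then every $f:\Phi(P)\to\Phi(Q)$ is a sum of
morphisms $\Phi(g)\circ z_P$, where $g\in\mathrm{Hom}_A(P,Q)$ and
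$z\in Z(\Phi)$.
\end{lemma}

\begin{proof}
The identity of $P$ is a sum of maps factoring through $A$ and modifications are
natural, so we may assume $P=A$. For a linear form $\lambda$ on $Q$ and
$U\in A$-proj, let $z^\lambda_U$ be the composition
\begin{displaymath}
\Phi(U)\xrightarrow{\ \Phi(\iota_1)\ }\Phi(U\otimes A)
\xrightarrow{\ \rF_U\ast f\ }\Phi(U\otimes Q)
\xrightarrow{\ \Phi(\pi_\lambda)\ }\Phi(U).
\end{displaymath}
All three maps are natural in $U$, the middle one by \eqref{eq3}. Moreover,
using \eqref{eq2} first, and then \eqref{eq1} and \eqref{eq3} with
$\alpha=c=c_{\rG,U}$, we get
\begin{align*}
\rG\ast z^\lambda_U
&=\Phi(\rG\pi_\lambda)\circ((\rG\rF_U)\ast f)\circ\Phi(\rG\iota_1)\\
&=\Phi(\pi_\lambda)\circ\Phi(c_Q)\circ((\rG\rF_U)\ast f)\circ\Phi(\rG\iota_1)\\
&=\Phi(\pi_\lambda)\circ(\rF_{\rG U}\ast f)\circ\Phi(c_A\circ\rG\iota_1)
=z^\lambda_{\rG U}.
\end{align*}
Thus $z^\lambda\in Z(\Phi)$.

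Let $\mu:\rF_A\to\mathbbm{1}$ be the $2$-morphism $a\otimes v\mapsto av$. Choose
a basis $(q_s)$ of $Q$ with dual basis $(\lambda_s)$, and define $g_s:A\to Q$ by
$a\mapsto aq_s$. Then $\mu_A\circ\iota_1=\id_A$ and
$\mu_Q=\sum_sg_s\circ\pi_{\lambda_s}$. Now \eqref{eq3} with $\alpha=\mu$ gives
\begin{displaymath}
f=f\circ\Phi(\mu_A)\circ\Phi(\iota_1)
=\Phi(\mu_Q)\circ(\rF_A\ast f)\circ\Phi(\iota_1)
=\sum_s\Phi(g_s)\circ z^{\lambda_s}_A.\qedhere
\end{displaymath}
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm1}}\label{s2.5}

Let $\bM$ be simple transitive. Assume first that $\bM(\rF_A)\neq0$ and take
$\Phi$ as in Lemma~\ref{lem2}. We show that $\Phi$ is an equivalence.

{\bf $\Phi$ is full.} Let $R=\Rad(Z(\Phi))$ and let $\mathbf{I}$ be the ideal of
$\bM(\ti)$ generated by all $z_P$ with $z\in R$ and $P\in A$-proj. It is
invariant because $\rG\ast z_P=z_{\rG P}$. By Lemma~\ref{lem3} and naturality,
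for $y\in R^k$, $z\in R$ and any $f:\Phi(P)\to\Phi(Q)$, the morphism
$y_Q\circ f\circ z_P$ is a sum of morphisms $\Phi(g)\circ w_P$ with
$w\in R^{k+1}$. By induction, $\mathbf{I}^k$ lies in the ideal generated by the
components of elements of $R^k$. So $\mathbf{I}$ is nilpotent, hence proper,
hence zero. Therefore $R=0$. As $Z(\Phi)$ is local and $\Bbbk$ is algebraically
closed, $Z(\Phi)=\Bbbk$. Lemma~\ref{lem3} now says that $\Phi$ is full.

{\bf $\Phi$ is faithful.} Suppose that $\Phi(g)=0$ for some non-zero $g:P\to Q$.
Choose $p\in P$ and a linear form $\lambda$ on $Q$ with $\lambda(g(p))=1$. Then
$\id_A=\pi_\lambda\circ\rF_A(g)\circ\iota_p$, while
$\Phi(\rF_A(g))=\rF_A\ast\Phi(g)=0$. Hence $\Phi(A)=0$ and so $\Phi=0$, a
contradiction.

{\bf $\Phi$ is dense.} The essential image of $\Phi$ is non-zero, invariant and
closed under direct sums. It is closed under direct summands since $\Phi$ is
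full and faithful and idempotents split in $A$-proj. By transitivity, it is all
of $\bM(\ti)$.

It remains to consider the degenerate case $\bM(\rF_A)=0$. Here every
$1$-morphism is a direct sum of copies of $\mathbbm{1}$ and of a $1$-morphism
acting as zero. So all ideals and additive subcategories of $\bM(\ti)$ are
invariant. Therefore $\bM(\ti)$ has zero radical and, up to isomorphism, one
indecomposable object $X$, with $\mathrm{End}(X)=\Bbbk$. The morphism
$\rG\mapsto\rG X$ from the left regular action to $\bM$ is thus full and dense.
As $\bM$ is simple, its kernel is a maximal invariant ideal, so it induces an
equivalence $\mathbf{C}_{\mathbbm{1}}\to\bM$. The proof is complete.\qed

\section{Bimodule representation type}\label{s3}

\subsection{The main result of the section}\label{s3.1}

Let $A_n$ be the path algebra of $1\to2\to\dots\to n$ modulo all paths of length
two. We write $e_i$ for its trivial paths and $\alpha_i=e_{i+1}\alpha_ie_i$ for
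its arrows. The following is \cite[Theorem~1]{MZ2}. For earlier and later work
on the representation type of tensor product algebras, see \cite{Le,Wa}.

\begin{theorem}\label{thm4}
For a finite dimensional algebra $B$, the following are equivalent:
\begin{enumerate}[$($a$)$]
\item Up to isomorphism, there are only finitely many indecomposable
$B$-$B$-bimodules.
\item Every block of $B$ is Morita equivalent to $A_n$, for some $n$.
\end{enumerate}
\end{theorem}

We use Gabriel's theorem \cite{Ga}: a finite connected acyclic quiver has
finite representation type if and only if its underlying graph is a Dynkin
diagram of type $A$, $D$ or $E$. The $\tilde{D}_4$ subalgebra below is taken from
\cite{MZ2}. The separate treatment there of multiple arrows, loops and cycles is
replaced by one twisting argument. The classification of modules over special
biserial algebras is replaced by the classical separated quiver reduction,
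cf.\ \cite[Section~X.2]{ARS}. Note that condition (a) is Morita invariant and
passes to quotients.

\subsection{Proof of the implication (a)$\Rightarrow$(b)}\label{s3.2}

We may assume that $B$ is basic and connected, with quiver $Q$. Suppose that an
arrow $\alpha$ lies on a cycle of the underlying graph, where loops and double
edges count as cycles. For $t\in\Bbbk^\times$, let $\sigma_t$ be the
automorphism of $C=B/\Rad(B)^2$ which multiplies $\alpha$ by $t$ and fixes all
other arrows and all vertices. Twisting the right action on the regular bimodule
$C$ by $\sigma_t$ gives an indecomposable bimodule. The bimodules for $t$ and
$t'$ are isomorphic only if $\sigma_{t/t'}$ is inner. Conjugation by a unit in
$\sum_id_ie_i+\Rad(C)$ multiplies each arrow $i\to j$ by $d_j/d_i$. If it fixes
all other arrows of the cycle, then it also fixes $\alpha$. So our bimodules are
pairwise non-isomorphic, contradicting (a). Thus $Q$ is a tree.

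If $B$ is not of the form $A_n$, then $Q$ has two arrows meeting at a vertex $b$
which do not form a path equal to zero in $B$. Let $a$ and $c$ be their other
endpoints. Factoring out all remaining vertices gives the path algebra $C$ of
these two arrows, which is the incidence algebra of a partial order on
$S=\{a,b,c\}$. Then $\Lambda=C\otimes C^{\mathrm{op}}$ is the incidence algebra
of $S\times S^{\mathrm{op}}$. Of the elements $(a,b)$, $(b,a)$, $(c,b)$ and
$(b,c)$, two incomparable ones lie below $(b,b)$ and two incomparable ones lie
above it. If $\varepsilon$ is the sum of the idempotents of these five elements,
then $\varepsilon\Lambda\varepsilon$ is a path algebra of type $\tilde{D}_4$. It
has infinite representation type, and so does $\Lambda$, since
$\Lambda\varepsilon\otimes_{\varepsilon\Lambda\varepsilon}{}_-$ is full and
faithful. This contradicts (a).

\subsection{Proof of the implication (b)$\Rightarrow$(a)}\label{s3.3}

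A product $A_{n_1}\times\dots\times A_{n_r}$ is a quotient of
$A_{n_1+\dots+n_r}$, so we may assume $B=A_n$. Let $J=\Rad(B)$ and let $X$ be an
indecomposable bimodule.

If $JXJ\neq0$, then $\alpha_ix\alpha_j\neq0$ for some $i,j$ and
$x\in e_iXe_{j+1}$. The bimodule $Be_i\otimes e_{j+1}B$ is injective, being dual
to $Be_j\otimes e_{i+1}B$, and its socle is spanned by
$\alpha_i\otimes\alpha_j$. The map from it to $X$ which sends the generator to
$x$ is therefore a split monomorphism. Hence $X\cong Be_i\otimes e_{j+1}B$.

If $JXJ=0$, then $J$ annihilates $Y=JX+XJ$ on both sides. Put $Y_{i,j}=e_iYe_j$
and choose vector space decompositions $e_iXe_j=T_{i,j}\oplus Y_{i,j}$. Then $X$
is determined by the multiplication maps $T_{i,j}\to Y_{i+1,j}$ and
$T_{i,j}\to Y_{i,j-1}$. They form a representation of a fixed finite quiver
whose components are the zigzags
\begin{displaymath}
\cdots\leftarrow T_{i,j}\to Y_{i+1,j}\leftarrow T_{i+1,j+1}\to Y_{i+2,j+1}
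\leftarrow\cdots
\end{displaymath}
of type $A$. This representation is indecomposable, as any decomposition of it
decomposes $X$. By Gabriel's theorem, there are finitely many possibilities
for~$X$.\qed

\begin{thebibliography}{MMZ2}
\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten, S.~Smal{\o}. Representation theory of
Artin algebras. Cambridge University Press, 1995.

\bibitem[DS]{DS} T.~D\'ecoppet, M.~Stroi\'nski. Finite pre-tensor categories that
are Morita equivalent to finite tensor categories. arXiv:2604.10753.

\bibitem[Ga]{Ga} P.~Gabriel. Unzerlegbare Darstellungen I. Manuscripta Math.
{\bf 6} (1972), 71--103.

\bibitem[Le]{Le} Z.~Leszczy\'nski. On the representation type of tensor product
algebras. Fund. Math. {\bf 144} (1994), 143--161.

\bibitem[MM1]{MM1} V.~Mazorchuk, V.~Miemietz. Cell $2$-representations of finitary
$2$-categories. Compos. Math. {\bf 147} (2011), 1519--1545.

\bibitem[MM2]{MM2} V.~Mazorchuk, V.~Miemietz. Additive versus abelian
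$2$-representations of fiat $2$-categories. Mosc. Math. J. {\bf 14} (2014),
595--615.

\bibitem[MM3]{MM3} V.~Mazorchuk, V.~Miemietz. Endomorphisms of cell
$2$-representations. Int. Math. Res. Not. IMRN (2016), 7471--7498.

\bibitem[MM5]{MM5} V.~Mazorchuk, V.~Miemietz. Transitive $2$-representations of
finitary $2$-categories. Trans. Amer. Math. Soc. {\bf 368} (2016), 7623--7644.

\bibitem[MM6]{MM6} V.~Mazorchuk, V.~Miemietz. Isotypic faithful
$2$-representations of $\mathcal{J}$-simple fiat $2$-categories. Math. Z.
{\bf 282} (2016), 411--434.

\bibitem[MMZ1]{MMZ1} V.~Mazorchuk, V.~Miemietz, X.~Zhang. Characterisation and
applications of $\Bbbk$-split bimodules. Math. Scand. {\bf 124} (2019), 161--178.

\bibitem[MMZ2]{MMZ2} V.~Mazorchuk, V.~Miemietz, X.~Zhang. Pyramids and
$2$-representations. Rev. Mat. Iberoam. {\bf 36} (2020), 387--405.

\bibitem[MZ1]{MZ1} V.~Mazorchuk, X.~Zhang. Simple transitive $2$-representations
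for two non-fiat $2$-categories of projective functors. arXiv:1601.00097.

\bibitem[MZ2]{MZ2} V.~Mazorchuk, X.~Zhang. Bimodules over uniformly oriented $A_n$
quivers with radical square zero. arXiv:1703.08377.

\bibitem[Wa]{Wa} Q.~Wang. Representation-finite tensor product algebras.
arXiv:2407.11363.

\bibitem[Zi]{Zi} J.~Zimmermann. Simple transitive $2$-representations of some
$2$-categories of projective functors. arXiv:1705.01149.
\end{thebibliography}

\end{document}
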